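\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand \RR {\mathbb{R}}
\newcommand \del {\partial}
\newcommand \eps {\epsilon}
\newcommand \be {\begin{equation}}
\newcommand \ee {\end{equation}}
\newcommand \TV {\operatorname{TV}}
\newcommand \sgn {\operatorname{sgn}}
\newcommand \sigb {\overline{\sigma}}
\newcommand \phif {\varphi^\flat}
\newcommand \Tcal {\mathcal{T}}
\newcommand \Bcal {\mathcal{B}}
\newcommand \Jcal {\mathcal{J}}
\newcommand \Xh {\widehat X}
\newcommand \Yh {\widehat Y}
\newcommand \NL {N^{\rm L}}
\newcommand \NR {N^{\rm R}}
\newcommand \rhoL {\rho^{\rm L}}
\newcommand \rhoR {\rho^{\rm R}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Nonclassical shocks and the critical density\\ in Hughes' model of pedestrian flow}
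\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Hughes' model in one space variable, with its original speed $1-\rho$ and running cost $1/(1-\rho)$, we construct global entropy solutions for large data, in the presence of nonclassical shocks. The initial density may have any finite total variation. It is only required to stay below an explicit constant $R_*=0.911\ldots$, the jam density being $1$. The density and the speed of the turning curve have bounded variation, and in this class the solution is unique and depends continuously on its data. The proof has three parts. First, we treat the turning curve as an undercompressive shock whose kinetic relation involves a nonlocal driving force. Second, we design a generalized wave strength that is contracted across this shock, and an interaction potential that accounts for the waves created at a distance. Third, the same contraction yields uniqueness through a Hopf--Lax argument. The constant $R_*$ is optimal: above it, there are data of bounded variation with no solution in this class on any time interval.
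\end{abstract}

\tableofcontents

%=====================================================================
\section{Introduction}

\subsection{Objective of this paper}

We study the initial value problem for the model of Hughes \cite{Hughes}, which describes a crowd leaving the corridor $(-1,1)$ through its two ends. Each pedestrian walks toward the exit that currently appears closer in travel time. The density $\rho=\rho(t,x)\in[0,1)$ and the {\sl turning curve} $x=\xi(t)$, which separates the two groups, satisfy
\begin{align}
&\del_t\rho+\del_x\big(\sgn(x-\xi(t))\,f(\rho)\big)=0, \qquad \rho(0,\cdot)=\rho_0, \label{cl}\\
&\int_{-1}^{\xi(t)}c(\rho(t,x))\,dx=\int_{\xi(t)}^1c(\rho(t,x))\,dx, \label{bal}
\end{align}
where the speed, flux, and running cost are
\be\label{vfc}
v(\rho)=1-\rho,\qquad f(\rho)=\rho\,v(\rho),\qquad c(\rho)=1/v(\rho).
\ee
When the turning curve overtakes pedestrians, they reverse their direction, and the curve carries a {\sl nonclassical shock}. The speed of this shock depends on all the waves in the corridor. Every interaction, however distant, therefore creates a new wave at the turning curve. Whether the total variation and the speed $\dot\xi$ can be controlled in this regime has remained open; see \cite{survey,AG}. Our objective is to
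\begin{itemize}
\item prove these bounds for large data, and deduce global existence, uniqueness, and continuous dependence, and
\item determine the critical density beyond which such a theory fails.
\end{itemize}

Our method comes from phase transition dynamics. Kardhashi, Laforest, and LeFloch \cite{KLL}, following \cite{LL,LS}, measure waves by a {\sl generalized strength} with two properties. It is additive when a large wave splits or two large waves merge, and it is contracted when a wave crosses the nonclassical shock. In their setting the kinetic function is prescribed and the other waves are small. Here the kinetic function depends on the whole solution, and all waves may be large.

\subsection{Background on Hughes' model}

We refer to \cite{survey} for a review. Di Francesco, Markowich, Pietschmann, and Wolfram \cite{DMPW} treated a regularized model. Entropy solutions of \eqref{cl}--\eqref{bal} were defined, and Riemann-type problems were solved for short times, by Amadori and Di Francesco \cite{AD} and by El-Khatib, Goatin, and Rosini \cite{EGR}. Goatin and Mimault \cite{GM} implemented front tracking numerically.

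For the cost \eqref{vfc}, Amadori, Goatin, and Rosini \cite{AGR} proved global existence for even data, and for data subject to a smallness condition that requires in particular $3\sup\rho_0+\TV(c(\rho_0))<2$; see also \cite{DFRR}. In both cases the turning curve stays in a vacuum, so that no nonclassical shock occurs. Such shocks are allowed in the existence theorems of Andreianov, Rosini, and Stivaletta \cite{ARS} and of Andreianov and Girard \cite{AG}; see \cite{AFRS} for stability. These results concern {\sl affine} costs, for which conservation of mass bounds $\dot\xi$. The corresponding bound for the original cost is left open in \cite{AG}. Storbugt \cite{Storbugt} obtained weak solutions from rough particle approximations; to our knowledge, that approach yields neither a total variation bound nor a Lipschitz turning curve for \eqref{vfc}. The uniqueness results reviewed in \cite{survey} assume that the density vanishes on the turning curve.

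\subsection{Main results in this paper}

Define
\be\label{Rstar}
\Gamma:=\min_{0<r<1}\Big(r+\frac1r+\frac4{1-r}\Big)=9.327\ldots,
\qquad \frac{R_*^2}{1-R_*}=\Gamma,\quad R_*=0.911\ldots
\ee
We call an entropy solution {\sl regular} if $\rho(t,\cdot)$ and $\dot\xi$ have bounded variation (Definition~\ref{def:sol}). We prove the following.
\begin{itemize}
\item Every $\rho_0$ of bounded variation with $\sup\rho_0<R_*$ generates a global regular solution, with bounds that are uniform in time (Theorem~\ref{thm:ex}).
\item This is the only regular solution, and it depends continuously on $\rho_0$ (Theorem~\ref{thm:un}).
\item For every $R>R_*$, some $\rho_0$ of bounded variation with $\sup\rho_0\le R$ has no regular solution, even for a short time (Theorem~\ref{thm:opt}).
\end{itemize}
We make no claim about solutions of lower regularity, or about the endpoint $\sup\rho_0=R_*$.

The constant \eqref{Rstar} arises from a feedback loop. A wave emitted by the turning curve reaches a classical shock and changes the rate at which this shock dissipates the cost. The turning curve responds by emitting a new wave. The gain of this loop is less than one for all states in $[0,R]$ exactly when $R<R_*$.

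The paper is organized in four further sections. Section~\ref{S2} describes the Riemann solver at the turning curve. Section~\ref{S3} introduces the wave strength and the interaction potential, and proves existence. Uniqueness is treated in Section~\ref{S4} and optimality in Section~\ref{S5}.

%=====================================================================
\section{Nonclassical Riemann solver at the turning curve}\label{S2}

\subsection{Background and notation}

As in \cite{survey,AG,ARS}, the exits are open: $\rho_0$ is extended by zero outside $[-1,1]$, and \eqref{cl} is solved on the whole line.

\begin{definition}\label{def:sol}
An {\sl entropy solution} on $[0,T]$ consists of $\rho\in C([0,T];L^1(\RR))$, with $\rho\ge0$ and $\sup\rho<1$, and a Lipschitz function $\xi:[0,T]\to(-1,1)$, such that \eqref{cl} holds in the sense of distributions, Kruzhkov's inequalities hold on each side of the turning curve, and \eqref{bal} holds for all $t$. It is {\sl regular} if, in addition, $\sup_t\TV(\rho(t,\cdot))<\infty$ and $\dot\xi\in BV(0,T)$.
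\end{definition}

The notion of entropy solution is that of \cite{AG}, which is equivalent to the one in \cite{survey}. The problem is invariant under $x\mapsto-x$, and we use this symmetry freely. We write $s^\pm=\max(\pm s,0)$ and
$$
u(\rho):=\log c(\rho),\qquad D(s):=2(\sinh s-s),\qquad q(\rho):=\rho-D(u(\rho)).
$$
A subscript denotes evaluation at a state, so that $c_b=c(b)$, $u_b=u(b)$, and so on. Since $c'=c^2$ and $q'=c'f'$, the cost is a convex entropy, with flux $q$ on the right of the turning curve and $-q$ on its left. From $D(u_b-u_a)=c_b/c_a-c_a/c_b-2(u_b-u_a)$ and $b-a=v_av_b(c_b-c_a)$ we obtain
\be\label{Did}
D'(u_b-u_a)=(b-a)(c_b-c_a),\qquad D(u_b)-D(u_a)-D(u_b-u_a)=ab\,(c_b-c_a).
\ee
On the right of the turning curve, a jump from $a$ to $b$ has speed $1-a-b$ and is an admissible shock when $a<b$. By \eqref{Did},
\be\label{diss}
-(1-a-b)(c_b-c_a)+q_b-q_a=-D(u_b-u_a).
\ee
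Thus a classical shock between states $a<b$, on either side, destroys cost at the rate $D(u_b-u_a)$. We call this rate its {\sl dissipation}.

\subsection{Kinetic relation and nucleation threshold}

The traces $\rho_\pm=\rho(t,\xi(t)\pm)$ satisfy the Rankine--Hugoniot relation
\be\label{RH}
\rho_-\big(\dot\xi+v(\rho_-)\big)=\rho_+\big(\dot\xi-v(\rho_+)\big).
\ee
If $\dot\xi\ge0$, either both traces vanish, or $\rho_-=k<b=\rho_+$ and
$$
\dot\xi=\sigb(k,b):=\frac{f(k)+f(b)}{b-k}.
$$
For $0\le k<b<1$ we set
$$
G(k,b):=(c_k+c_b)\,\sigb(k,b)+q_k-q_b,\qquad K(k,b):=G(k,b)-D(u_b),
$$
and, regarding $G$ as a function of $(u_k,u_b)$,
$$
E:=\frac{\del G}{\del u_k}=\frac{\del K}{\del u_k},\qquad \Tcal:=-\frac1E\,\frac{\del G}{\del u_b}.
$$
Here $G$ is the contribution of the turning curve to the time derivative of the difference of the two sides of \eqref{bal}. The quantity $\Tcal$ is the transmission coefficient for small waves.

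\begin{lemma}[The nonclassical shock]\label{lem:formulas}
Let $r=c_k/c_b\in(0,1)$, $j=c_k-1\ge0$, and
$$
E_0(r):=r+\frac1r+\frac4{1-r}=\frac{(1+r)(1+2r-r^2)}{r(1-r)}.
$$
Then
\begin{align}
&\sigb=\frac{k+rb}{1-r},\qquad c_k\sigb=r+j\,\frac{1+r}{1-r},\qquad K=2c_k\sigb+kc_b-jv_b+2u_k, \label{Kf}\\
&G=\frac{1+r^2}{r}\Big(1+\frac{2j}{1-r}\Big)+2\log r, \label{Gf}\\
&E=E_0(r)\Big(1+\frac{2rj}{1-r^2}\Big)\ge\Gamma,\qquad
\Tcal=\frac{r^2+2r-1}{1+2r-r^2}\cdot\frac{(1-r)^2+2j}{1-r^2+2rj}, \label{ET}\\
&c_kE=(\sigb+1-2k)\Big(\frac{c_k+c_b}{b-k}+c_k^2\Big). \label{E2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{Kf} and \eqref{Gf}, substitute $v_b=rv_k$, $b-k=(1-r)v_k$, $q=2u-c+1$, and $(c_b-c_k)\sigb=kc_b+bc_k$. For \eqref{ET}, apply $\del_{u_k}=r\del_r+(1+j)\del_j$ and $\del_{u_b}=-r\del_r$ to \eqref{Gf}. Finally, both sides of \eqref{E2} equal $\del_kG$, because $\del_k\sigb=(\sigb+1-2k)/(b-k)$.
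\end{proof}

In particular $\sigb>k$. As $k$ runs through $[0,b)$, the speed $\sigb$ increases from $v_b$ to $+\infty$, and $K$ increases from $2v_b$ to $+\infty$. Both characteristic speeds $2k-1$ and $1-2b$ are smaller than $\sigb$, so the shock is undercompressive.

Given a {\sl driving force} $p\ge0$, we define the {\sl kinetic function} $k=\phif(b,p)$ by
$$
K(k,b)=p\quad\text{if } b>0\text{ and }p\ge2v_b,\qquad k=0\quad\text{otherwise}.
$$
The value $2v_b$ plays the role of a nucleation threshold. The wave patterns below were found in \cite{AD,EGR}; the parametrization by $p$ is chosen for the estimates of Section~\ref{S3}.

\begin{definition}[Riemann solver with driving force]\label{def:RS}
Let $p\ge0$, let $a,b$ be the left- and right-hand states, and put $k=\phif(b,p)$. The solution consists of the classical wave from $a$ to $k$ for the flux $-f$, followed by
\begin{itemize}
\item the nonclassical shock $(k,b)$, if $b>0$ and $p\ge2v_b$;
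\item otherwise, a turning curve with zero traces and speed $p/2$ and then, if $b>0$, the classical shock $(0,b)$.
\end{itemize}
For $p\le0$ the solution is defined by reflection.
\end{definition}

Passing from the first pattern to the second is a {\sl splitting}, and the converse is a {\sl merging}. For $p\ge0$, both patterns satisfy
\begin{align}
&\dot\xi=\tfrac12v_k\,\big(p-kc_b+jv_b-2u_k\big), \label{speed}\\
&\big(c(\rho_-)+c(\rho_+)\big)\dot\xi+q(\rho_-)-q(\rho_+)=p+D(u(\rho_+)). \label{force}
\end{align}

%=====================================================================
\section{Splitting-merging patterns with a nonlocal driving force}\label{S3}

\subsection{Objectives and notation}

Fix $R<R_*$. Since $1/r+4/(1-r)\ge9$ and $E_0(1/3)=28/3$, we have
\be\label{consts}
9\le\Gamma\le\frac{28}3,\qquad \Lambda:=D'(u_R)=\frac{R^2}{1-R}=c_R+v_R-2<\Gamma,\qquad c_R<\frac{34}3.
\ee
We construct front-tracking approximations $(\rho^h,\xi^h)$, as in \cite{Dafermos72}. The initial density is replaced by step functions $\rho_0^h\to\rho_0$ in $L^1$, supported in $[-1,1]$, with values in $[0,R]$ and no larger total variation. The point $\xi^h(0)$ is given by \eqref{bal}. A new rarefaction is divided into fronts of size at most $h$, none of which has $1/2$ strictly between its two states. Fronts move with their Rankine--Hugoniot speeds. As usual, we modify the speeds of classical fronts by arbitrarily small amounts, less than $h$, so that the events listed below occur one at a time. These modifications are directed away from the turning curve.

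Let $X(t)$ be the sum of $q(\rho^h(t,-1))$ and of the dissipations of the classical shocks in $(-1,\xi^h)$. Define $Y(t)$ in the same way on the right. A nonclassical shock with larger trace $b$ is counted as the shock from vacuum into which it may split: it contributes $D(u_b)$ to $Y$ if $p>0$, and to $X$ if $p<0$. By \eqref{diss} and \eqref{force}, the {\sl imbalance}
$$
\Bcal(t):=\int_{-1}^1\sgn(\xi^h(t)-x)\,c(\rho^h(t,x))\,dx
$$
satisfies
\be\label{Bdot}
\dot\Bcal=p-(X-Y)+O\big(h\TV(\rho^h)\big).
\ee
We therefore want $p=X-Y$. To keep the number of fronts finite, we impose this with a delay. The scheme stores two numbers $\Xh,\Yh$, initially zero, and uses the driving force
$$
p:=\Xh-\Yh.
$$
Five kinds of events occur. We describe them for $p\ge0$. Primes denote values after the event, brackets denote jumps, and $b$, $k=\phif(b,p)$ are the traces at the turning curve before the event.
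\begin{enumerate}
\item[Case 1.] {\bf Collision of two classical fronts.} The outer states are joined by a single front.
\item[Case 2.] {\bf Exit of a front} through $x=\pm1$.
\item[Case 3.] {\bf Update of the driving force,} at $t=h,2h,\ldots$ The point $(\Xh,\Yh)$ moves along a segment to $(X,Y)$. If $p\,(X-Y)<0$, the update is {\sl truncated}: the point stops where $\Xh=\Yh$. We put $b'=b$.
\item[Case 4.] {\bf The turning curve overtakes a shock} $(b,b')$, $b<b'$. By \eqref{Did}, $Y$ increases by $\Delta:=bb'(c_{b'}-c_b)$. We add $\min(\Delta,p)$ to $\Yh$, so that $p'=(p-\Delta)^+$. Merging is the case $b=0$.
\item[Case 5.] {\bf The turning curve overtakes a rarefaction front} $(b,b')$, $b'<b$. Then $Y$ decreases by $D(u_b)-D(u_{b'})$. We subtract this amount from $\Yh$, so that $p'=p+D(u_b)-D(u_{b'})$.
\end{enumerate}
In Cases 3--5 we then apply Definition~\ref{def:RS} to the states $k,b'$ with force $p'$. This emits to the left a wave from $k$ to $k'=\phif(b',p')$, which can only increase $X$. In Case 3, $Y$ does not change.

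All states remain in $[0,R]$. A front on the left that is adjacent to the turning curve has speed less than $k\le\dot\xi^h$, and so cannot reach it. When $p=0$, the turning curve is at rest in a vacuum and no front reaches it. Hence $p$ does not change sign between two updates. The states in $|x|\ge1$ never exceed $1/2$, because a front that reaches an exit with outer state at most $1/2$ has inner state at most $1/2$. In particular no front re-enters the corridor.

The number of events between two updates is finite. Indeed, for $p\ge0$, count the fronts on the right of the turning curve, together with the nonclassical shock if there is one. This number never increases, and it decreases in Cases 4 and 5 when $b>0$. An overtaking with $b=0$ produces a nonclassical shock, so the next one has $b>0$. Thus only finitely many waves are emitted, and each collision reduces the number of fronts. The scheme is therefore defined as long as $|\xi^h|<1$.

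\subsection{Generalized wave strength and contraction property}

\begin{definition}
The {\sl generalized strength} of a classical or nonclassical wave between states $a$ and $b$ is $|W(b)-W(a)|$, where
$$
W(\rho):=\Gamma\rho+3D(u(\rho)),\qquad \gamma(\rho):=\frac{dW}{du}=\Gamma v(\rho)+3D'(u(\rho)).
$$
We denote by $V(t)$ the sum of the strengths of all fronts in $(-1,1)$.
\end{definition}

A fast turning curve reacts weakly to a change in the driving force. We express this through the function
$$
H(p):=\int_0^p\min(1,46/s)\,ds.
$$
The next lemma replaces the contraction hypothesis on the kinetic function made in \cite{KLL}.

\begin{lemma}[Contraction property]\label{lem:contr}
For $0\le k<b\le R$, with $K,E,\Tcal$ evaluated at $(k,b)$, the following hold.
\begin{enumerate}
\item[(a)] $\gamma(k)\le H'(K)\,E$.
\item[(b)] If $c_k\le5$, then $(1+\frac75k)\,\gamma(k)\le E$.
\item[(c)] The quantity $M:=\gamma(b)-\Tcal^+\gamma(k)$ satisfies $H'(K)D'(u_b)\le\frac{23}{24}M$. Moreover, $(1+K)M$ is bounded below by a positive absolute constant.
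\item[(d)] If $b<b'\le R$, then $K(k,b')-K(k,b)\le\frac75k\,bb'(c_{b'}-c_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\gamma(k)=(\Gamma+3j^2)/(1+j)$ and, by \eqref{consts}, $1+j\le12r$. We first check that
\be\label{E4}
E\ge\Gamma+4j.
\ee
Write $E=E_0+Bj$, where $B=2(1+2r-r^2)/(1-r)^2$ is increasing and $B\ge2+8r$. If $r\ge1/5$, then $B\ge17/4$. If $r<1/5$, then $E_0\ge E_0(1/5)=10.2>\Gamma+2/3$, while $(4-B)j\le(2-8r)(12r-1)\le2/3$. This proves \eqref{E4}.

(a) By \eqref{E4}, $\gamma(k)\le E$. Using $kc_b=j/r$ and $u_k\le j$ in \eqref{Kf}, we get
$$
K\le2r+j\Big(\frac4{1-r}+\frac1r\Big)\le(1+j)E_0.
$$
Since $E\ge E_0(1+2rj)\ge E_0(1+j^2/6)$, it follows that $K\gamma(k)\le(\Gamma+3j^2)E_0\le18E$.

(b) Here $j\le4$ and $k=j/(1+j)$. The claim follows from \eqref{E4} and
$$
(\Gamma+4j)(1+j)^2-\big(1+\tfrac{12}5j\big)(\Gamma+3j^2)=\big(4-\tfrac25\Gamma\big)j+\big(\Gamma+5-\tfrac{16}5j\big)j^2\ge0.
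$$

(c) Put $w=j/(c_b-1)=rk/b\in[0,1)$, so that $1-w=(1-r)/b$. The first factor of $\Tcal$ in \eqref{ET} is at most $r^2$, because
$$
r^2(1+2r-r^2)-(r^2+2r-1)=(1-r)^3(1+r).
$$
Since $1-r^2+2rj\le2(1-r+j)=2c_kb$, we deduce
$$
\Tcal^+\le r\Big(1-\frac{(1-r)(1+r^2)}{1-r^2+2rj}\Big)\le r\Big(1-\frac{1-w}{2c_k}\Big).
$$
Now $rv_k=v_b$ and $rD'(u_k)=w^2D'(u_b)$. Therefore
\be\label{Mlow}
M\ge(1-w)\Big(3(1+w)D'(u_b)+\frac{\Gamma v_b}{2c_k}\Big).
\ee
Also $K\ge2c_k\sigb$ by \eqref{Kf}, whence
\be\label{Klow}
(1-w)K\ge2c_k(k/b+r)\ge4c_k\sqrt w.
\ee
If $w\le4/5$, then $M\ge1.08\,D'(u_b)$, which suffices. If $w>4/5$, we use $v_b=D'(u_b)w^2/j^2$ and find
$$
\frac{KM}{D'(u_b)}\ge4\sqrt w\,\Big(3(1+w)(1+j)+\frac{\Gamma w^2}{2j^2}\Big)\ge3.57\,\Big(5.4+5.4j+\frac{2.88}{j^2}\Big)>48,
$$
since $5.4j+2.88/j^2\ge3(2.7^2\cdot2.88)^{1/3}>8.2$. Thus $46D'(u_b)/K\le\frac{23}{24}M$. The lower bound on $(1+K)M$ follows from \eqref{Mlow}, because $1-w\ge\min(1/5,3/K)$ by \eqref{Klow}.

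(d) From \eqref{Kf} and $c_k\sigb=c_k(1-k-b)+2k/(b-k)$,
$$
K(k,b')-K(k,b)=k(c_{b'}-c_b)-(b'-b)\Big(2+j+\frac{4k}{(b-k)(b'-k)}\Big).
$$
Set $\alpha=v_b/b$ and $\alpha'=v_{b'}/b'$, so that $\alpha\ge\alpha'\ge1/11$. The right-hand side is at most
$$
k\,bb'(c_{b'}-c_b)\cdot(1+\alpha)(1+\alpha')(1-4\alpha\alpha').
$$
If $\alpha'\ge1/4$, the product of the last three factors is at most $(1+\alpha)^2(1-\alpha)^+\le32/27$. Otherwise, maximizing over $\alpha$, we bound it by $(1+\alpha')(1+4\alpha')^2/(16\alpha')$. This function is convex, with values $675/484$ and $5/4$ at the ends of $[1/11,1/4]$. All three numbers are less than $7/5$.
\end{proof}

We can now state the existence theorem.

\begin{theorem}[Global existence for large data]\label{thm:ex}
Let $R<R_*$, and let $\rho_0\in BV(\RR;[0,R])$ vanish outside $[-1,1]$. Then \eqref{cl}--\eqref{vfc} has a regular solution defined for all $t\ge0$. It satisfies $0\le\rho\le R$ and
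\be\label{main}
\sup_{t\ge0}\TV(\rho(t,\cdot))+\|\dot\xi\|_{L^\infty(0,\infty)}+\TV\big(\dot\xi;(0,\infty)\big)\le C,
\ee
where $C$ depends only on $R$ and on an upper bound for $\TV(\rho_0)$.
\end{theorem}

By \eqref{RH}, pedestrians cross the turning curve only when $|\dot\xi|>1-R$. Hence \eqref{main} also shows that the flow across this curve is reversed only finitely many times.

\subsection{Interaction estimates}

\begin{lemma}[Cases 1 and 2]\label{lem:12}
Let $\kappa_0=\max(\Lambda/\Gamma,2/3)<1$. At a collision inside the corridor, and at an exit, $[V]\le0$ and $2[X]^-+2[Y]^-\le\kappa_0\,|[V]|$.
\end{lemma}

\begin{proof}
Consider the right-hand side. When two shocks merge, $[V]=0$, and $[Y]\ge0$ since $D$ is superadditive. Suppose that a rarefaction front cancels an interval $I$ of values of $u$ at one end of a shock $(a,b)$. Then $[V]=-2\int_I\gamma\,du$, and $Y$ decreases by $\int_ID'(u_b-u)\,du$ or by $\int_ID'(u-u_a)\,du$. At $u=u(\rho)$ we have
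$$
D'(u_b-u)\le(R-\rho)^2c_R\,c(\rho)\le\Lambda v(\rho)\le\frac\Lambda\Gamma\gamma(\rho),\qquad D'(u-u_a)\le D'(u)\le\frac13\gamma(\rho),
$$
which gives the claim.

When a front $(a,b)$ exits, $[V]=-|W(b)-W(a)|$. For a shock, \eqref{Did} gives $[Y]=q_a-q_b-D(u_b-u_a)\ge-(b-a)$. For a rarefaction front, $[Y]=q_a-q_b\ge-(D(u_a)-D(u_b))$. In both cases $[Y]^-\le|[V]|/3$.
\end{proof}

In Cases 3--5, the successive states $k,b,b'$ are replaced by $k,k',b'$. Whether or not a splitting or a merging occurs, we have
\be\label{dV}
[V]=2\big(W(k)-W(k')\big)^+-2\big(W(b)-W(b')\big)^+.
\ee

\begin{lemma}[Cases 3 and 4]\label{lem:34}
In these cases, $\big(W(k)-W(k')\big)^+\le\big(H(p)-H(p')\big)^+$.
\end{lemma}

\begin{proof}
We may assume $k'<k$, so that $p=K(k,b)$. Integrating Lemma~\ref{lem:contr}(a) gives
$$
W(k)-W(k')\le H(p)-H(K(k',b)).
$$
This settles Case 3, where $K(k',b)\ge p'$, and also Case 4 when $p'=0$.

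It remains to treat Case 4 with $p'=p-\Delta$. We have $p'\le K(k',b')<K(k,b')$ and $\Delta\le D(u_{b'})-D(u_b)$. Therefore
$$
p\le G(k,b)=p'+\Delta+D(u_b)<G(k,b').
$$
So $\Tcal(k,\cdot)$ is negative somewhere in $(b,b')$. By \eqref{ET}, the ratio $r'=c_k/c_{b'}$ then satisfies $r'^2+2r'<1$. This has two consequences. First, $c_k<(\sqrt2-1)c_R<5$. Second, by \eqref{Gf},
$$
p<G(k,b')\le2c_{b'}\frac{1+r'^2}{1-r'}\le4c_R<46,
$$
so that $H(p)-H(p')=\Delta$. Parts (b) and (d) of Lemma~\ref{lem:contr} now give
\begin{align*}
\big(1+\tfrac75k'\big)\big(W(k)-W(k')\big)&\le K(k,b)-K(k',b)\\
&\le\Delta+K(k',b')-K(k',b)\le\big(1+\tfrac75k'\big)\Delta. \qedhere
\end{align*}
\end{proof}

\begin{lemma}[Case 5]\label{lem:5}
For an absolute constant $C_0$,
$$
\big(W(k)-W(k')\big)^++H(p')-H(p)\le W(b)-W(b')-\frac{b-b'}{C_0(1+p')}.
$$
\end{lemma}

\begin{proof}
For $b'\le\beta\le b$, put $p(\beta)=p+D(u_b)-D(u_\beta)\le p'$ and $k(\beta)=\phif(\beta,p(\beta))$. The function $k(\cdot)$ is continuous, and locally Lipschitz for $\beta>0$. Where it is positive, $G(k(\beta),\beta)$ is constant, so that $du_k/du_\beta=\Tcal$. Where it vanishes, its derivative is zero almost everywhere. At the latter points we put $M=\gamma(\beta)$, and the bounds of Lemma~\ref{lem:contr}(c) still hold with $K$ replaced by $p(\beta)$. Integrating with respect to $u_\beta$ over $(u_{b'},u_b)$, we obtain
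$$
\big(W(k)-W(k')\big)^+\le W(b)-W(b')-\int M,\qquad H(p')-H(p)\le\frac{23}{24}\int M.
$$
We add these inequalities and use the lower bound on $M$.
\end{proof}

\subsection{Interaction potential}

The functional $V$ may increase in Cases 3 and 4. We compensate for this with
$$
Q:=-2\max(\Xh,\Yh)+2H(|p|)+2(\Xh-X)^++2(\Yh-Y)^+.
$$
The last two terms record losses of dissipation that have not yet been passed on to the turning curve.

\begin{proposition}[Decreasing functional]\label{prop:F}
The functional $V+Q$ is nonincreasing. In Cases 1 and 2 it decreases by at least $(1-\kappa_0)|[V]|$, and in Case 5 by at least $|b-b'|/(C_0(1+|p'|))$. Moreover,
\be\label{coer}
V+Q\ge\Gamma\,\TV\big(\rho^h;(-1,1)\big)-1-2D(u_R).
\ee
\end{proposition}

\begin{proof}
In Cases 1 and 2, $[Q]\le2[X]^-+2[Y]^-$, and Lemma~\ref{lem:12} applies. In the other cases we may assume $p,p'\ge0$, so that $\max(\Xh,\Yh)=\Xh$.

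In Case 3, the last two terms of $Q$ decrease by at least $2[\Xh]^-+2[\Yh]^-$. By \eqref{dV} and Lemma~\ref{lem:34},
$$
[V+Q]\le2[H(p)]^+-2[\Xh]^+-2[\Yh]^-.
$$
This is nonpositive because $0<H'\le1$.

In Cases 4 and 5, $\Xh$ is unchanged and neither $\Xh-X$ nor $\Yh-Y$ increases. Hence $[Q]\le2[H(p)]$, and we conclude from \eqref{dV} and Lemmas~\ref{lem:34} and~\ref{lem:5}.

Finally, $Q\ge-2\max(X,Y)$. By \eqref{Did}, both $X$ and $Y$ are at most $\TV(D(u(\rho^h));(-1,1))+\frac12+D(u_R)$. This gives \eqref{coer}.
\end{proof}

\subsection{Global estimates}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The constants below depend only on $R$ and $\TV(\rho_0)$.

{\it Step 1. Bounds at a fixed time.} Proposition~\ref{prop:F} bounds the total variation in the corridor, as well as the total strength of the fronts that have left it. Hence $\TV(\rho^h(t,\cdot))$, $X$, and $Y$ are bounded. After an update, $p$ equals zero or the preceding value of $X-Y$. Until the next update, $|p|$ grows only in Case 5, by at most $C|b-b'|$, and no rarefaction is created ahead of the turning curve. Thus $p$ is bounded, and so is $\dot\xi^h$ by \eqref{speed}.

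{\it Step 2. Variation in time.} Proposition~\ref{prop:F} now bounds the sum of $|[V]|$ over Cases 1 and 2, and the sum of $|b-b'|$ over Case 5. These sums control the negative variations of the bounded functions $X$ and $Y$. Hence $\TV(X)+\TV(Y)\le C$.

An update reduces $|\Yh-Y|$ by $|[\Yh]|$. Apart from this, $\Yh$ and $|\Yh-Y|$ change by at most $|[Y]|$ at each event. So $\TV(\Yh)\le Y(0+)+2\TV(Y)$. The same holds for $\Xh$, and therefore $\TV(p)\le C$.

Lemmas~\ref{lem:34} and~\ref{lem:5} then bound the negative variation of the smaller trace $k$, and so $\TV(k)\le C$. The right-hand side of \eqref{speed} is smooth and nonincreasing in $b$. Hence, at each event,
$$
\big[\,|\dot\xi^h|\,\big]^+\le C\big(|[p]|+|[k]|+(b-b')^+\big).
$$
Since $\dot\xi^h$ takes the value zero whenever it changes sign, $\TV(\dot\xi^h)\le C$.

{\it Step 3. Consistency.} During a time step that begins with an untruncated update, $|p-X+Y|$ is bounded by the variation of $(p,X,Y)$ during that step. A truncated update does not increase $|p-X+Y|$, apart from the effect of the emitted wave. The update preceding it is untruncated, since $p$ stays zero after a truncation. Consequently $\int|p-X+Y|\,dt\le Ch$, and \eqref{Bdot} gives
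$$
|\Bcal(t)|\le Ch(1+t).
$$
As $1\le c\le12$, we have $|\xi^h|\le(11+|\Bcal|)/13$. The scheme is thus defined on any given interval $[0,T]$ when $h$ is small.

{\it Step 4. Convergence.} By Helly's theorem, along a subsequence, $\rho^h\to\rho$ in $C([0,T];L^1)$ and $\xi^h\to\xi$ uniformly on $[0,T]$, for every $T$. The limit satisfies \eqref{main} and \eqref{bal}. The relation \eqref{RH} holds exactly in the scheme, while the speed errors and the rarefaction fronts are of size at most $h$. The errors in \eqref{cl}, and in Kruzhkov's inequalities away from the turning curve, are therefore $O(h)$, and $(\rho,\xi)$ is a regular solution.
\end{proof}

%=====================================================================
\section{Uniqueness of regular solutions}\label{S4}

\subsection{Preliminaries}

The aim of this section is the following result.

\begin{theorem}[Uniqueness and continuous dependence]\label{thm:un}
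Under the assumptions of Theorem~\ref{thm:ex}, every regular solution with datum $\rho_0$ coincides with the one constructed there. If $\rho_0^n\to\rho_0$ in $L^1$, with $0\le\rho_0^n\le R$ and $\sup_n\TV(\rho_0^n)<\infty$, then the corresponding solutions converge in $C([0,T];L^1)\times C([0,T])$ for every $T$.
\end{theorem}

Consider any regular solution, with no restriction on $\sup\rho<1$. Translate $x$ so that $\xi(0)=0$, and put $a=\rho_0(0-)$, $b=\rho_0(0+)$. We work in a cone $|x|\le\ell t$, with $\ell>1+\|\dot\xi\|_\infty$. The cumulative count $N$ is the Lipschitz function defined by
$$
\del_xN=\rho,\qquad\del_tN=-\sgn(x-\xi)f(\rho),\qquad N(0,0)=0.
$$
The derivative of $m(t):=N(t,\xi(t))$ is the common value in \eqref{RH}.

Let $L(\lambda)=\max_{0\le\beta\le1}(\lambda\beta+f(\beta))$. This function is $C^1$, and $L'(\lambda)$ is the maximizer. The inequality $|\del_tN|\le f(\del_xN)$ holds almost everywhere and is preserved by mollification. Hence, for all $s<t$ and all $x,y$,
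\be\label{HL}
-(t-s)L\Big(\frac{y-x}{t-s}\Big)\le N(t,x)-N(s,y)\le(t-s)L\Big(\frac{x-y}{t-s}\Big).
\ee

We use the following facts from Dafermos \cite{Dafermos77}. For an entropy solution of bounded variation of a scalar law with $f''\ne0$, the minimal and maximal backward characteristics from a point are straight lines. The solution is constant along each of them, equal to its left or right limit at that point, and two such lines meet only at their end points. These facts are local. They apply on each side of the turning curve, until the line reaches that curve or $t=0$. Along such a line, the upper bound in \eqref{HL} is an equality on the left of the turning curve, and the lower bound is an equality on its right.

The Hopf--Lax functions
$$
\NL(t,x)=\min_{y\le0}\Big(N(0,y)+tL\Big(\frac{x-y}t\Big)\Big),\qquad
\NR(t,x)=\max_{y\ge0}\Big(N(0,y)-tL\Big(\frac{y-x}t\Big)\Big)
$$
depend only on the datum, and $\NR\le N\le\NL$. The derivative $\rhoL=\del_x\NL$ is the Kruzhkov solution for the flux $-f$ whose datum is $\rho_0$ for $x<0$ and $1$ for $x>0$. The derivative $\rhoR=\del_x\NR$ is described by symmetry. Following backward characteristics, we see that, uniformly in the cone as $t\to0$,
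\be\label{free}
\rhoL=\max\Big(a,\min\Big(1,\frac{1+x/t}2\Big)\Big)+o(1),\qquad
\rhoR=\max\Big(b,\min\Big(1,\frac{1-x/t}2\Big)\Big)+o(1).
\ee
The values not belonging to the centered fan are taken, in order, from the datum on one side of the origin. Hence $\rhoL(t,\cdot)$ has variation $o(1)$ on any interval of length $o(t)$ in the cone.

\subsection{Local structure near the turning curve}

Assume that $\sigma:=\dot\xi(0+)\ge0$. Put $k=0$ if $b=0$ or $\sigma\le v_b$, and otherwise define $k$ by $\sigb(k,b)=\sigma$. Set
\be\label{theta}
\bar a=\max(a,k),\qquad\lambda=\bar a+k-1,\qquad\theta=\frac{\bar a-k}{\sigma+1-2k}\in[0,1),\qquad n(t)=\NR(t,\xi(t)).
\ee

\begin{lemma}[Local structure]\label{lem:struct}
For small $t>0$ the following hold.
\begin{enumerate}
\item[(i)] $N=\max(\NR,m(t))$ for $x\ge\xi(t)$, and $m(t)=\max_{[0,t]}n$. If $\sigma<v_b$, then $m=0$.
\item[(ii)] There is a point $y(t)=\lambda t+o(t)$ such that $N=\NL$ for $x\le y(t)$. On $(y(t),\xi(t))$ we have $\rho=k+o(1)$, and every backward characteristic reaches the turning curve at a time $s>0$. Its value $\beta$ satisfies
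\be\label{emit}
\liminf_{\tau\uparrow s}\rho_-(\tau)\le\beta\le\limsup_{\tau\downarrow s}\rho_-(\tau),
\ee
with essential limits. If $x=\lambda t+o(t)$, then $s=\theta t+o(t)$.
\item[(iii)] If $b>0$ and $\sigma\ge v_b$, the variation of $\rho(t,\cdot)$ on $(y(t),\xi(t))$ is $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For small times $\dot\xi>-\inf v(\rho)$, so $m$ is nondecreasing by \eqref{RH}. For $x>\xi(t)$ we have $N\ge\max(\NR,m)$. If a backward characteristic from $(t,x)$ reaches $t=0$, then $N=\NR$. Otherwise it meets the turning curve at a time $s>0$, with a value $\beta$ such that $\dot\xi(s+)\le1-2\beta$. By \eqref{HL}, $s$ maximizes
$$
\tau\mapsto m(\tau)-(t-\tau)L\Big(\frac{\xi(\tau)-x}{t-\tau}\Big).
$$
The second term, with its sign, has right derivative $\beta(v_\beta-\dot\xi(s+))\ge\beta^2$ at $s$. So $\beta=0$, and $N(t,x)=m(s)\le m(t)$. This proves the formula for $N$.

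Where $m>n$, it gives $\rho_+=0$ and thus $\dot m=0$. Hence $m$ is the running maximum of $n$. If $\sigma<v_b$, then $n(t)=t\min_{b\le\beta\le1}\beta(\sigma-v_\beta)+o(t)<0$, and $m=0$.

(ii) If $\sigma\ge v_b$, then \eqref{free} gives $\dot n\to b(\sigma-v_b)$. In all cases, therefore, $\dot m\to b(\sigma-v_b)^+=k(\sigma+1-k)$. Since $\sigb(\rho_-,\rho_+)>\rho_-$, we have $\rho_-\le\dot\xi^{\,+}$. So $\rho_-$ is the smaller root of
\be\label{root}
\rho_-(\dot\xi+1-\rho_-)=\dot m.
\ee
The limiting root $k$ is simple. Thus $\rho_-$ is a smooth function of $(\dot\xi,\dot m)$, and $\rho_-\to k$.

Let $y(t)$ be the supremum of the points $x<\xi(t)$ from which a backward characteristic reaches $t=0$. Since characteristics do not cross, $N=\NL$ for $x\le y(t)$. For $y(t)<x<\xi(t)$, the time $s$ minimizes
$$
\tau\mapsto m(\tau)+(t-\tau)L\Big(\frac{x-\xi(\tau)}{t-\tau}\Big).
$$
The derivative of this function is $(\rho_--\beta(\tau))(\dot\xi+1-\rho_--\beta(\tau))$, where $\beta(\tau)$ is the corresponding value of $L'$. As $\tau\to s$ we have $\beta(\tau)\to\beta$, and the second factor is positive. This proves \eqref{emit}, and hence $\rho=k+o(1)$ on $(y,\xi)$.

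It follows that $N(t,y)=ky+f(k)t+o(t)$, and that every limit point $\lambda'$ of $y(t)/t$ satisfies $\lambda'\ge2k-1$. Comparison with $\NL(t,y)$ gives
$$
\max_{a\le\beta\le1}\big(\lambda'\beta+f(\beta)\big)=\lambda'k+f(k).
$$
If $a>k$, the difference of the two sides is strictly increasing in $\lambda'$ and vanishes at $a+k-1$. If $a\le k$, then $k$ is the maximizer, which forces $\lambda'\le2k-1$. So $\lambda'=\lambda$. The last assertion follows from $x=\sigma s+(2k-1)(t-s)+o(t)$.

(iii) Here $\sigma>f'(b)$. The backward characteristics of $\rhoR$ from $(s,\xi(s))$ end at positive points that are nondecreasing in $s$. They carry values of $\rho_0$ in their natural order, jumps being filled monotonically. So the trace of $\rhoR$ on the turning curve has bounded variation, and so does $\dot n=\rhoR(\dot\xi-v(\rhoR))$.

On each component of $\{m>n\}$, except possibly the last, $\dot m=0$ is the mean value of $\dot n$. Elsewhere $\dot m=\dot n$ almost everywhere. Replacing a function by its means on disjoint intervals does not increase its variation. Thus $\dot m$ has bounded variation, and so does $\rho_-$ by \eqref{root}. Finally, $s$ is nondecreasing in $x$, and for fixed $s$ the value $\beta$ increases with $x$. By \eqref{emit}, the variation of $\rho(t,\cdot)$ on $(y,\xi)$ is at most $\TV(\rho_-;(0,t))=o(1)$.
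\end{proof}

Denote the imbalance inside the cone by
$$
J(t):=\int_{|x|<\ell t}\sgn(\xi(t)-x)\,c(\rho(t,x))\,dx.
$$

\begin{lemma}[The initial speed]\label{lem:speed}
As $t\to0$, $J(t)/t\to\Jcal(\sigma)$, where the function $\Jcal$ depends only on $a,b,\ell$ and is strictly increasing.
\end{lemma}

\begin{proof}
Let $\sigma\ge0$, and let $\varrho_{a,k}(x/t)$ be the classical Riemann solution from $a$ to $k$ for the flux $-f$. By Lemma~\ref{lem:struct} and \eqref{free},
$$
\Jcal(\sigma)=2\sigma+\int_{-\ell}^\sigma\big(c(\varrho_{a,k}(\zeta))-1\big)\,d\zeta-(c_b-1)\big(\ell-\max(\sigma,v_b)\big).
$$
The state $k$ is nondecreasing in $\sigma$, and $\varrho_{a,k}$ is nondecreasing in $k$. This proves the claim for $\sigma\ge0$. The range $\sigma\le0$ follows by reflection.
\end{proof}

\subsection{Contraction estimate for two solutions}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
Suppose that a regular solution agrees with that of Theorem~\ref{thm:ex} up to some time, which we take as the origin. It suffices to prove that they agree slightly longer. Call them $(\rho,\xi)$ and $(\tilde\rho,\tilde\xi)$, and write $\delta\xi=\tilde\xi-\xi$, and so on. The states $a,b$ are at most $R$. The densities coincide outside the cone, so \eqref{bal} gives $\delta J=0$. By Lemma~\ref{lem:speed}, the two curves have the same initial speed $\sigma$, and we may assume $\sigma\ge0$.

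As in Nagumo's criterion for ordinary differential equations, we divide by $t$ and set
$$
\omega:=\sup_{0<t\le t_1}\frac{|\delta m(t)|}t.
$$
From now on $t\le t_1$, and $o(\cdot)$ refers to $t_1\to0$.

{\it Step 1. Rough bounds.} By Lemma~\ref{lem:struct}(i), $\tilde N\le\max(\NR,\tilde m)$ everywhere. Hence $\delta N\le(\delta m)^+$ for $x\ge\xi(t)$. For $x<\xi(t)$, we apply \eqref{HL} to $\tilde N$ along a backward characteristic of $\rho$, and find that
\be\label{foot}
\delta N(t,x)\ \text{ is at most the value of $\delta N$ at the foot of this characteristic.}
\ee
Exchanging the two solutions, we conclude that $|\delta N|\le\omega t$.

Next, we write
$$
J=2\xi+\int_{|x|<\ell t}\Big(c\big(\del_x\min(N,m)\big)-c\big(\del_x\max(N,m)\big)\Big)dx.
$$
We use $c(\tilde\rho)-c(\rho)=c(\rho)c(\tilde\rho)\,\delta\rho$ and integrate by parts. Since the densities have bounded variation, $\delta J=0$ implies $|\delta\xi|\le C\omega t$. It is therefore enough to show that $\omega=0$.

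If $\sigma<v_b$, this follows from Lemma~\ref{lem:struct}(i). Otherwise \eqref{free} gives
\be\label{dn}
\delta n=(b+o(1))\,\delta\xi.
\ee
If $b=0$, taking running maxima yields $\omega\le o(1)\,\omega$, so again $\omega=0$. We assume from now on that $b>0$, $\sigma\ge v_b$, and $\omega>0$. Then $\sigma=\sigb(k,b)$.

{\it Step 2. Expansion of the imbalance.} Let $\approx$ denote equality up to $o(\omega t)$. Let $y_1\le y_2$ be the points $y(t),\tilde y(t)$, and let $y_3=\min(\xi(t),\tilde\xi(t))$. We have
\be\label{y3}
\delta N(t,y_3)\approx\delta m-k\,\delta\xi\approx(1-k/b)\,\delta m.
\ee
The second relation is trivial if $k=0$. If $k>0$, it follows from \eqref{dn}, since then $m=n$ and $\tilde m=\tilde n$.

Consequently $|\delta N|\le(1-k/b+o(1))\,\omega t$ on both turning curves. For $k=0$ this is Step 1. For $k>0$ it follows from \eqref{y3} and the fact that $\delta N$ vanishes on the rightmost curve. By \eqref{foot}, applied to both solutions as $x\downarrow y_2$, and by Lemma~\ref{lem:struct}(ii),
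\be\label{y2}
|\delta N(t,y_2)|\le\big((1-k/b)\,\theta+o(1)\big)\,\omega t.
\ee

The product $c(\rho)c(\tilde\rho)$ equals $c_kc_{\bar a}+o(1)$ on $(y_1,y_2)$ and $c_k^2+o(1)$ on $(y_2,y_3)$. It has variation $o(1)$ on each interval, by Lemma~\ref{lem:struct}(iii) and the remark after \eqref{free}. Since $\delta N=0$ for $x\le y_1$, integration by parts gives
$$
\delta\int_{-\ell t}^{\xi}c(\rho)\,dx\approx c_k\,\delta\xi+c_k^2\,\delta N(t,y_3)+c_k(c_{\bar a}-c_k)\,\delta N(t,y_2).
$$
On the right of the turning curve, $c(\rho)-1$ equals $c(\rhoR)\,\del_x\NR$ where $\NR>m$, and vanishes elsewhere. Hence
$$
\delta\int_\xi^{\ell t}c(\rho)\,dx\approx-\delta\xi-c_b\,\delta m.
$$
Subtracting and using \eqref{y3}, we obtain
\be\label{lin}
0\approx(1+c_k)\,\delta\xi+\big(c_b+c_k^2(1-k/b)\big)\delta m+c_k(c_{\bar a}-c_k)\,\delta N(t,y_2).
\ee

{\it Step 3. Conclusion.} Since $\delta m(t)/t\to0$, the supremum $\omega$ is attained at some $t>0$. After exchanging the solutions if necessary, $\delta m(t)=\omega t$. At this time $\tilde m=\tilde n$. Otherwise $\tilde m$ would be constant just before $t$, and $\delta m(s)/s$ would be larger there. Thus $\omega t\le\delta n(t)$, and \eqref{dn} gives $\delta\xi\ge(1/b-o(1))\,\omega t$.

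We insert this bound and \eqref{y2} in \eqref{lin}, and use $1+bc_b=c_b$. After division by $(1-k/b)\,\omega t$, we find
$$
\frac{c_k+c_b}{b-k}+c_k^2-c_k(c_{\bar a}-c_k)\,\theta\le o(1).
$$
By \eqref{E2}, \eqref{theta}, and \eqref{Did}, the left-hand side equals
\be\label{gain}
\frac{c_k}{\sigma+1-2k}\Big(E(k,b)-D'(u_{\bar a}-u_k)\Big).
\ee
This is a positive constant, since $E\ge\Gamma>\Lambda\ge D'(u_{\bar a}-u_k)$. We have a contradiction for small $t_1$, and uniqueness is proved.

Finally, the solutions with data $\rho_0^n$ satisfy \eqref{main} uniformly. They are therefore relatively compact, and every limit is a regular solution with datum $\rho_0$. By uniqueness, the whole sequence converges.
\end{proof}

%=====================================================================
\section{Optimality of the critical density}\label{S5}

\subsection{A resonant wave pattern}

Above $R_*$ the quantity \eqref{gain} can vanish. A disturbance then circulates between the two large shocks without being damped, and a sequence of small disturbances can produce infinite variation.

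\begin{theorem}[Nonexistence of regular solutions above the critical density]\label{thm:opt}
For every $R\in(R_*,1)$ there is $\rho_0\in BV(\RR;[0,R])$, vanishing outside $[-1,1]$, for which \eqref{cl}--\eqref{vfc} has no regular solution on $[0,T]$, for any $T>0$.
\end{theorem}

Choose $b$ so that $r=v_b$ realizes the minimum in \eqref{Rstar}. Since $E_0$ decreases on $(0,1/5]$, we have $b\le4/5<R$. Also $E(0,b)=\Gamma<D'(u_R)$. By continuity, there are $k\in(0,b)$ and $a\in(k,R)$ such that
\be\label{res}
E(k,b)=D'(u_a-u_k).
\ee
Let $\sigma=\sigb(k,b)$, and let $\lambda$ and $\theta\in(0,1)$ be given by \eqref{theta}. The datum has three parts, separated by vacuum.
\begin{itemize}
\item It equals $a$ on $(\xi_0-d,\xi_0)$ and $b$ on $(\xi_0,\xi_0+d)$.
\item It has finitely many isolated plateaus of width $d$ in $(-1/2,1/2)$. A plateau of height $\beta\in(0,R]$ generates a rarefaction and a shock of dissipation $D(u_\beta)$. We choose them so that their dissipations on the left of $\xi_0$, minus those on the right, add up to $G(k,b)-D(u_a-u_k)$.
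\item Near the exit $x=1$ it equals $\sum_{i\ge i_0}i^{-2}\chi\big((1-x)\theta^{-i^2}\big)$, where $\chi\in C_c^\infty(\theta,1)$ is nonnegative and not identically zero.
\end{itemize}
This datum has bounded variation. For $d$ small and $i_0$ large, we can choose $\xi_0$ near zero so that \eqref{bal} holds at $t=0$ with $\xi(0)=\xi_0$. We then translate $\xi_0$ to the origin.

For $i_0$ large, the $i$-th pulse remains smooth until it has left the corridor, which it does during $(\theta^{i^2+1},\theta^{i^2})$. It carries away the cost $\eta_i\theta^{i^2}$, where $\eta_i=\int(c(i^{-2}\chi)-1)$ is comparable to $i^{-2}$.

Consider the pattern formed by the classical shock $(a,k)$ and the nonclassical shock $(k,b)$. Its imbalance in the cone is $\Jcal(\sigma)t$. By the choice of the plateaus, it would preserve \eqref{bal} for small times if no pulse left the corridor. Outside the cone, the density of any solution is determined by the datum. Hence every entropy solution satisfies $J(t)=\Jcal(\sigma)t+o(t)$ and, for large integers $\nu$,
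\be\label{forcing}
\theta^{-\nu}J(\theta^\nu)-\Jcal(\sigma)=-g_\nu,\qquad g_\nu:=\sum_{i^2\ge\nu}\eta_i\,\theta^{i^2-\nu},\qquad\sum_\nu g_\nu<\infty.
\ee

\subsection{Total variation estimate for the turning speed}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Suppose that a regular solution exists. By Lemma~\ref{lem:speed}, $\dot\xi(0+)=\sigma$. Put
$$
z(t)=\frac{\xi(t)}t-\sigma,\qquad\eps(t)=\sup_{[\theta^2t,\,t]}\big(|\dot\xi-\sigma|+|z|\big),
$$
so that $\eps(t)\to0$ as $t\to0$.

{\it Step 1. A recurrence.} We apply Lemma~\ref{lem:struct}. In the cone, $N=ax+f(a)t$ for $x\le y(t)$, and $N=bx-f(b)t$ for $x\ge\xi(t)$. Since $\dot\xi=\sigb(\rho_-,b)$, \eqref{emit} gives $\rho=k+O(\eps)$ in between. The function $Z=N-kx-f(k)t$ satisfies
$$
Z(t,\xi(t))=(b-k)\,t\,z(t),\qquad Z(t,y(t))=(a-k)(y(t)-\lambda t).
$$
Its derivative along a characteristic of value $\beta$ on the left of the turning curve is $(\beta-k)^2$. If $s$ is the limiting emission time as $x\downarrow y(t)$, we therefore have
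$$
(a-k)(y-\lambda t)=(b-k)\,s\,z(s)+O(\eps^2t).
$$
In particular $y-\lambda t=O(\eps t)$. This implies $s=\theta t+O(\eps t)$, and then $s\,z(s)=\theta t\,z(\theta t)+O(\eps^2t)$. Expanding $c(\rho)$ about $k$ on $(y,\xi)$, we find
$$
J(t)-\Jcal(\sigma)t=A\,t\,z(t)+c_k(c_a-c_k)(a-k)(y-\lambda t)+O(\eps^2t),
$$
where $A=c_k+c_b+c_k^2(b-k)$. By \eqref{res} and \eqref{gain}, $c_k(c_a-c_k)(b-k)\theta=A$. With $z_\nu=z(\theta^\nu)$ and $\eps_\nu=\eps(\theta^\nu)$, the relation \eqref{forcing} becomes
\be\label{rec}
A\,(z_\nu+z_{\nu+1})=-g_\nu+O(\eps_\nu^2).
\ee

{\it Step 2. The sequence $\eps_\nu$ is summable.} The mean of $\dot\xi-\sigma$ over $[\theta^{\nu+1},\theta^\nu]$ is $(z_\nu-\theta z_{\nu+1})/(1-\theta)$. Hence
$$
\eps_\nu\le C\Big(|z_\nu+z_{\nu+1}|+|z_\nu-z_{\nu+1}|+\TV\big(\dot\xi;[\theta^{\nu+2},\theta^\nu]\big)\Big).
$$
The last two terms are summable, because $\dot\xi$ and $z(t)=\int_0^1\dot\xi(\tau t)\,d\tau-\sigma$ have bounded variation. By \eqref{rec}, the first is at most $C(g_\nu+\eps_\nu^2)$. As $\eps_\nu\to0$, we conclude that $\sum\eps_\nu<\infty$.

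{\it Step 3. Contradiction.} Let $S_i$ be the sum of $\eps_\nu$ over $|\nu-i^2|<i$. These ranges are disjoint, so $\sum S_i<\infty$. For large $i$, choose $\nu_1\in(i^2-i,i^2)$ and $\nu_2\in(i^2,i^2+i)$ with $\eps_{\nu_1},\eps_{\nu_2}\le2S_i/i$. Multiply \eqref{rec} by $(-1)^\nu$ and sum over $\nu_1\le\nu<\nu_2$. The left-hand side telescopes, and we obtain
$$
(1-\theta)\,\eta_i-O(i\,\theta^i)\le\Big|\sum_{\nu_1\le\nu<\nu_2}(-1)^\nu g_\nu\Big|\le C\Big(\frac{S_i}i+S_i^2\Big).
$$
Since $\eta_i$ is comparable to $i^{-2}$, this forces $S_i\ge1/(Ci)$ for all large $i$, which contradicts $\sum S_i<\infty$.
\end{proof}

%=====================================================================
\end{document}
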